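\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cInd}{c\text{-}\Ind}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bJ}{\mathbf{J}}

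\title[The local converse theorem for middle supercuspidals]{A Short Proof of the Local Converse Theorem for Middle Supercuspidal Representations of $\GL(2N,F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Luo and Stevens that a middle supercuspidal representation of $\GL(2N,F)$ is determined, among supercuspidal representations, by its gamma factors twisted by tamely ramified quasi-characters of $F^{\times}$ and by simple supercuspidal representations of $\GL(N,F)$. The proof compares two Whittaker functions at a few explicit matrices. It computes no gamma factor, and it uses neither the classification of supercuspidal representations nor the conductor formula for pairs. It also shows that the hypothesis on central characters in the original theorem is unnecessary.
\end{abstract}

\maketitle

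\section{Introduction}

Let $F$ be a non-archimedean local field. The Rankin--Selberg theory of \cite{JPSS} assigns a \textit{twisted gamma factor} $\gamma(s,\pi\times\tau,\psi_F)$ to each pair of irreducible generic representations $\pi$ of $\GL(n,F)$ and $\tau$ of $\GL(m,F)$. A converse theorem specifies a family of twists $\tau$ whose gamma factors suffice to recover $\pi$. The general result, conjectured by Jacquet, is due to Jacquet and Liu \cite{JL} and to Chai \cite{Chai}.

\begin{theorem*}[Local converse theorem]
Two irreducible supercuspidal representations of $\GL(n,F)$, $n\geq 2$, are isomorphic if their gamma factors agree for all twists by irreducible supercuspidal representations of $\GL(m,F)$ with $1\leq m\leq\lfloor\frac n2\rfloor$.
\end{theorem*}

Representations of small depth can need far fewer twists. For a simple supercuspidal representation, quasi-characters of $F^\times$ are enough \cite{AL,BH,Xu}. Luo and Stevens \cite{LS1} treated the next case, that of the \textit{middle supercuspidal representations}. These are the minimax supercuspidal representations of $\GL(2N,F)$ of depth $\frac1N$, where $N\geq2$; their construction is recalled in subsection \ref{Supercuspidals}.

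In this paper, we give a simpler proof of their main result \cite[Theorem 1.1]{LS1}, in the following form.

\begin{theorem}\label{TheoremMain}
Let $\pi$ and $\pi'$ be irreducible supercuspidal representations of $\GL(2N,F)$, with $\pi$ a middle supercuspidal. Suppose that
\begin{equation}\label{Hypothesis}
\gamma(s,\pi\times\tau,\psi_F)=\gamma(s,\pi'\times\tau,\psi_F)
\end{equation}
whenever $\tau$ is a tamely ramified quasi-character of $F^\times$ or a simple supercuspidal representation of $\GL(N,F)$. Then $\pi\cong\pi'$.
\end{theorem}

\noindent There is no restriction on the characteristic of $F$ or on its residue field. In \cite{LS1}, one must also assume that the central characters are equal, or else add twists by certain quasi-characters of positive depth. We need neither assumption.

The proof in \cite{LS1} has two parts. The first separates middle supercuspidals from each other by computing their gamma factors, which requires an entry-by-entry study of the support of the Rankin--Selberg integrands. The second lists the other supercuspidals of depth $\frac1N$ by the Bushnell--Kutzko classification \cite{BK}, and excludes them by the conductor formula for pairs \cite{BHK}. The computation is completed to a closed formula in \cite{LS2}. Adrian, Horzepa and Luo \cite{AHL} give another proof, and an extension to $\GL(kN,F)$, in characteristic zero and under a tameness hypothesis. They compute on the Galois side of the local Langlands correspondence, and they also rely on \cite{BHK}.

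Our argument treats all $\pi'$ at once. The representation $\pi$ is induced from a character of a group $F[\beta]^\times K$, with $K$ compact open, and has a Whittaker function $W$ which transforms by this character. There are three steps.
\begin{enumerate}
\item Since $\pi'$ has depth $\frac1N$, it has a Whittaker function $W'$ which transforms by some character of $K$ and agrees with $W$ on the mirabolic subgroup.
\item We use the form of the functional equation in which the auxiliary unipotent integration lies inside the mirabolic subgroup, where $W-W'$ vanishes. Together with a Bruhat decomposition in $\GL(2,F)$, it shows that $W=W'$ at $\beta^{-1}$ and at $(\beta^N-a)^{-1}$, for $a\in F$ of valuation $-1$.
\item The non-vanishing of $W'$ at these points determines the character of $K$. The values at the same points then determine its extension to $F[\beta]^\times K$.
\end{enumerate}
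Besides the construction of the representations in the statement, the results we quote are the functional equation and two standard facts about depth (Theorems \ref{MoyPrasad}, \ref{FunctionalEquation} and \ref{Conductor}).

Several of the ideas have earlier sources. Comparing Whittaker functions which agree on the mirabolic subgroup is the usual approach to converse theorems \cite{Henniart,JNS}, and step (2) is modelled on Nien's use of Bessel functions over finite fields \cite{Nien}. The functions in step (1) are Howe vectors (see \cite{Rodier,Baruch}) of fractional level. Our support lemma for them is a variant of part of \cite[Theorem 5.8]{PS}, and their relation to depth has a categorical counterpart in work of Raskin \cite{Raskin} and Yang \cite[Section 5]{Yang}. Test vectors attached to companion matrices are also familiar from the orbit method \cite{Nelson}. Finally, the matrix $g_a$ of subsection \ref{Twisting} is a modification of the matrix $g_u$ of \cite{LS1}, and a factorization related to \eqref{BruhatTwo} appears in \cite[Subsection 3.5]{LS2}.

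The paper is arranged in three further sections. Section \ref{Preliminaries} contains the definitions and the quoted results. Section \ref{SectionHowe} carries out step (1). Section \ref{SectionDistinguishing} carries out steps (2) and (3) and ends with the proof of Theorem \ref{TheoremMain}.

\section{Preliminaries and background}\label{Preliminaries}

In this section, we define the groups and representations that we use and state the results that we quote.

\subsection{Notation}

We write $\cO_F$, $\cP_F$ and $k_F$ for the valuation ring of $F$, its maximal ideal and its residue field, and similarly for finite extensions of $F$. Let $q_F=|k_F|$, let $p$ be the characteristic of $k_F$, let $\varpi_F$ be a uniformizer, and let $v$ be the valuation with $v(\varpi_F)=1$. Characters are not assumed to be unitary. A quasi-character of $F^\times$ is \textit{tamely ramified} if it is trivial on $1+\cP_F$. The additive character $\psi_F$ is trivial on $\cP_F$ and non-trivial on $\cO_F$. Thus, for $y\in F$ and $\lambda\in\mathbb R$,
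\begin{equation}\label{Duality}
\psi_F(ty)=1\text{ for all $t\in F$ with }v(t)\geq\lambda\quad\Longleftrightarrow\quad v(y)>-\lambda.
\end{equation}

In $\GL(n,F)$, let $\rN_n$ be the upper triangular unipotent subgroup, $\rB_n^-$ the lower triangular subgroup, and $\rP_n$ the mirabolic subgroup of matrices with last row $(0,\dots,0,1)$. Put $\psi_n(u)=\psi_F(\sum_i u_{i,i+1})$ for $u\in\rN_n$. The Whittaker model of an irreducible generic representation $\pi$ is denoted by $W(\pi,\psi_n)$; recall that supercuspidal representations are generic.

We write $e_{i,j}$ for the matrix units. The \textit{companion matrix} of $X^n-\sum_{i=1}^n c_iX^{i-1}$ is $\sum_{i<n}e_{i+1,i}+\sum_i c_ie_{i,n}$; it has this polynomial as its characteristic polynomial.

\subsection{Congruence subgroups and depth}

For $r>0$ and $x\in\Mat(n\times n,F)$, put
\[
\nu_r(x)=\min_{i,j}\bigl(v(x_{i,j})+r(j-i)\bigr).
\]
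Then $\nu_r(xy)\geq\nu_r(x)+\nu_r(y)$, and we have compact open subgroups
\[
U_r=\{I_n+x:\nu_r(x)\geq r\},\qquad U_r^+=\{I_n+x:\nu_r(x)>r\}
\]
of $\GL(n,F)$. They are the Moy--Prasad subgroups of levels $r$ and $r+$ at a point of the standard apartment which depends on $r$. The quotient $U_r/U_r^+$ is finite and abelian, and its characters are
\[
\psi_b(I_n+x)=\psi_F(\tr(bx)),\qquad \nu_r(b)\geq-r.
\]
By \eqref{Duality}, $\psi_b=\psi_{b'}$ if and only if $\nu_r(b-b')>-r$. If $b$ is a companion matrix, then
\begin{equation}\label{CompanionCharacter}
\psi_b(I_n+x)=\psi_F\Bigl(\sum_{i<n}x_{i,i+1}+\sum_{i\leq n}b_{i,n}x_{n,i}\Bigr).
\end{equation}
In particular, all companion matrices give the same character of $U_r\cap\rP_n$.

Let $d(\pi)$ denote the depth of $\pi$. Every unrefined minimal $K$-type in $\pi$ has depth $d(\pi)$. For the groups above, this says the following.

\begin{theorem}[{\cite[Theorem 5.2]{MP1}, \cite[Theorem 3.5]{MP2}}]\label{MoyPrasad}
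Suppose that an irreducible smooth representation $\pi$ of $\GL(n,F)$ contains the character $\psi_b$ of $U_r$, and that $r>d(\pi)$. Then there is a nilpotent matrix $y$ with $\nu_r(b-y)>-r$.
\end{theorem}

\subsection{Simple and middle supercuspidal representations}\label{Supercuspidals}

In this subsection, we recall the definitions of \cite[Subsections 2.4 and 3.1]{LS1}. The compactly induced representations below are irreducible and supercuspidal of depth $\frac1N$, by \cite[Section 6.2]{BK}.

Fix $N\geq2$, and write $K_m$ for the subgroup $U_{1/N}$ of $\GL(m,F)$. Let $\mathfrak P$ be the set of matrices in $\Mat(N\times N,\cO_F)$ which are strictly upper triangular modulo $\cP_F$. Then
\[
K_1=1+\cP_F,\qquad K_N=I_N+\mathfrak P,\qquad
K_{2N}=I_{2N}+\begin{pmatrix}\mathfrak P&\varpi_F^{-1}\mathfrak P\\ \varpi_F\mathfrak P&\mathfrak P\end{pmatrix}.
\]

For $a\in F$ with $v(a)=-1$, let $\beta_a$ be the companion matrix of $X^N-a$. Let $\theta_a$ be the character $\psi_{\beta_a}$ of $K_N$, and put $\bJ_a=F[\beta_a]^\times K_N=\beta_a^{\mathbb Z}\cO_F^\times K_N$. Then $\bJ_a/K_N\cong\mathbb Z\times k_F^\times$. The character $\theta_a$ extends to $\bJ_a$, and the restriction of an extension to $\cO_F^\times$ can be any character inflated from $k_F^\times$.

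\begin{definition}
The \textit{simple supercuspidal representations} of $\GL(N,F)$ are the representations $\cInd_{\bJ_a}^{\GL(N,F)}\Lambda$, where $v(a)=-1$ and $\Lambda$ is a character extending $\theta_a$.
\end{definition}

\noindent The contragredient $\cInd\Lambda^{-1}$ is also simple, since conjugation by $\diag(1,-1,1,\dots)$ takes $-\beta_a$ to $\beta_{(-1)^Na}$.

Next, let $f\in\cO_F[X]$ be monic, quadratic and irreducible modulo $\cP_F$, and write
\[
Q(X)=\varpi_F^{-2}f(\varpi_FX)=X^2-dX-c.
\]
(Our $c$ and $d$ are written $c\varpi_F^{-2}$ and $d\varpi_F^{-1}$ in \cite{LS1}.) As $f$ has no root modulo $\cP_F$,
\begin{equation}\label{NoRoot}
v(Q(a))=-2\ \text{ for all }a\in\cP_F^{-1};\qquad\text{in particular, }v(c)=-2.
\end{equation}
Let $\beta$ be the companion matrix of $Q(X^N)$. Then $E=F[\beta]$ is a field with uniformizer $\beta^{-1}$. Its residue field $k_E$ is the quadratic extension of $k_F$ generated by the image $\sigma$ of $\varpi_F\beta^N$. The group $E^\times$ normalizes $K_{2N}$ and its character $\theta=\psi_\beta$. We put $\bJ_f=E^\times K_{2N}$, so that
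\begin{equation}\label{Quotient}
\bJ_f/K_{2N}\cong E^\times/(1+\cP_E)\cong\beta^{\mathbb Z}\times k_E^\times.
\end{equation}

\begin{definition}
The \textit{middle supercuspidal representations} of $\GL(2N,F)$ are the representations $\cInd_{\bJ_f}^{\GL(2N,F)}\Lambda$, where $f$ is as above and $\Lambda$ is a character extending $\theta$.
\end{definition}

\subsection{Explicit Whittaker functions}\label{Explicit}

Let $(\bJ,\Lambda)$ be a pair of either kind, in $\GL(m,F)$ with $m=N$ or $2N$. The group $\rN_m\cap\bJ$ is a union of pro-$p$ groups and $\bJ/K_m$ has no $p$-torsion, so $\rN_m\cap\bJ\subset K_m$. By \eqref{CompanionCharacter}, $\Lambda$ and $\psi_m$ agree on this group. We may therefore define a function $\cW_\Lambda$, supported on $\rN_m\bJ$, by
\[
\cW_\Lambda(uh)=\psi_m(u)\Lambda(h),\qquad u\in\rN_m,\ h\in\bJ.
\]
It transforms by $\Lambda$ under right translation by $\bJ$, so it lies in $W(\cInd\Lambda,\psi_m)$ by Frobenius reciprocity. Inverting both characters gives a function $\cW_\Lambda^\vee\in W(\cInd\Lambda^{-1},\psi_m^{-1})$.

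\subsection{Twisted local factors}

Let $\pi$ and $\tau$ be irreducible generic representations of $\GL(n,F)$ and $\GL(m,F)$, with $m<n$, and let $\omega_\tau$ be the central character of $\tau$. For $W\in W(\pi,\psi_n)$ and $V\in W(\tau,\psi_m^{-1})$, put
\begin{align*}
\Psi(s;W,V)&=\iint W\begin{pmatrix}h&&\\x&I_{n-m-1}&\\&&1\end{pmatrix}V(h)\,|\det h|^{s-\frac{n-m}2}\,dx\,dh,\\
\Psi^*(s;W,V)&=\int W\begin{pmatrix}&I_{n-m}\\h&\end{pmatrix}V(h)\,|\det h|^{s-1+\frac{n-m}2}\,dh.
\end{align*}
Here $h$ runs over $\rN_m\backslash\GL(m,F)$, and $x$ runs over $\Mat((n-m-1)\times m,F)$ with its self-dual measure.

\begin{theorem}[{\cite[Theorem 2.7]{JPSS}}]\label{FunctionalEquation}
The integrals $\Psi$ and $\Psi^*$ converge absolutely for $\mathrm{Re}(s)\gg0$ and $\mathrm{Re}(s)\ll0$ respectively. They define rational functions of $q_F^{-s}$, and
\[
\Psi^*(s;W,V)=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau,\psi_F)\,\Psi(s;W,V).
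\]
\end{theorem}

\noindent This is the case $j=n-m-1$ of the functional equation in \cite{JPSS}, after the substitution $h\mapsto w_m{}^th^{-1}$ in the dual integral, where $w_m$ is the antidiagonal permutation matrix. All that we use about $\Psi$ is that it depends on $W$ only through $W|_{\rP_n}$.

Lastly, an irreducible supercuspidal representation $\pi$ of $\GL(n,F)$, $n\geq2$, has trivial $L$-factor and conductor $n(1+d(\pi))$. For our $\psi_F$, this takes the following form.

\begin{theorem}[\cite{Bushnell,LR}]\label{Conductor}
If $\pi$ is an irreducible supercuspidal representation of $\GL(n,F)$, $n\geq2$, then $\gamma(s,\pi,\psi_F)$ is a non-zero constant multiple of $q_F^{-n\,d(\pi)s}$.
\end{theorem}

\section{Howe vectors of level $\frac1N$}\label{SectionHowe}

In this section, we find a substitute for $\cW_\Lambda$ in any generic representation of depth at most $\frac1N$. From now on, $n=2N$.

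\begin{definition}
Let $\pi$ be an irreducible generic representation of $\GL(n,F)$. A \textit{Howe vector of level $r$} for $\pi$ is a function $W\in W(\pi,\psi_n)$ such that $W(I_n)=1$ and
\[
W(gk)=\psi_b(k)W(g),\qquad g\in\GL(n,F),\ k\in U_r,
\]
for some companion matrix $b$ with $\nu_r(b)\geq-r$.
\end{definition}

For example, the function $\cW_\Lambda$ of a middle supercuspidal is a Howe vector of level $\frac1N$.

\subsection{Restriction to the mirabolic subgroup}

We first show that the values of a Howe vector on $\rP_n$ do not depend on the representation.

\begin{lemma}\label{LemmaMirabolic}
Any two Howe vectors of level $\frac1N$, for possibly different representations, agree on $\rP_n$.
\end{lemma}

\begin{proof}
They agree on $\rN_n(K_n\cap\rP_n)$ by \eqref{CompanionCharacter}. So let $W$ be one of them and let $g\in\rP_n$ satisfy $W(g)\neq0$; we must show that $g\in\rN_n(K_n\cap\rP_n)$. We are free to multiply $g$ by $\rN_n$ on the left and by $K_n\cap\rP_n$ on the right. We may thus assume that $g=\diag(h,I_{n-m})$ with $h\in\GL(m,F)$ and $m<n$, and it suffices to show that $m$ can be lowered if $m\geq1$.

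For $j\leq m$ and $v(t)\geq\frac{j-m}N$, the element $k=I_n+te_{j,m+1}$ lies in $K_n$, and $gkg^{-1}\in\rN_n$. Evaluating $W$ at $gk=(gkg^{-1})g$ gives $\psi_F(t\delta_{m,j})=\psi_F(th_{m,j})$. By \eqref{Duality}, $v(h_{m,j}-\delta_{m,j})$ is greater than $\frac{m-j}N$, and hence at least $\frac{m-j+1}N$. So the matrix $k'$ obtained from $I_n$ by replacing its $m$-th row with that of $g$ lies in $K_n\cap\rP_n$. Now $gk'^{-1}$ has the same last $n-m+1$ rows as $I_n$, so it lies in $\rN_n\diag(h',I_{n-m+1})$ for some $h'$.
\end{proof}

\subsection{Existence}

We construct a Howe vector by starting at a large level and lowering it as far as the depth allows.

\begin{lemma}\label{LemmaExistence}
An irreducible generic representation $\pi$ of $\GL(n,F)$ with $d(\pi)\leq\frac1N$ has a Howe vector of level $\frac1N$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/n!$. Consider the $r\in\varepsilon\mathbb Z$ with $r\geq\frac1N$ for which some $W\in W(\pi,\psi_n)$ is identically $1$ on $U_r^+\cap\rB_n^-$. These groups shrink to the identity as $r$ grows, so all large $r$ qualify. Let $r$ be the least one, with its function $W$.

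We first produce a Howe vector of level $r$. In the Iwahori factorization
\[
U_r^+=(U_r^+\cap\rN_n)(U_r^+\cap\rB_n^-),
\]
the character $\psi_n$ is trivial on the first factor, so $W=1$ on $U_r^+$. Average $W$ on the right over $U_r^+$, and decompose the result into eigenvectors for $U_r/U_r^+$. One of them, say $W_1$ with character $\psi_b$, is non-zero at $I_n$. This forces $\psi_b=\psi_n$ on $U_r\cap\rN_n$. By \eqref{Duality}, we may therefore choose $b$ with ones on the subdiagonal and zeros below it.

Let $u$ be the matrix whose $j$-th column is the first column of $b^{j-1}$. Then $u\in\rN_n$, and $u^{-1}bu$ is a companion matrix. From $\nu_r(b^{j-1})\geq-(j-1)r$ we get $\nu_r(u)\geq0$. The same holds for $u^{-1}=\sum_{i=0}^{n-1}(I_n-u)^i$, so conjugation by $u$ preserves $\nu_r$. Hence a multiple of $g\mapsto W_1(gu^{-1})$ is a Howe vector of level $r$. We rename it $W$, and we rename its companion matrix $u^{-1}bu$ as $b$.

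Suppose that $r>\frac1N$. By Theorem \ref{MoyPrasad}, there is a nilpotent $y$ with $\nu_r(b-y)>-r$. The coefficient of $X^{n-\ell}$ in the characteristic polynomial of a matrix $x$ is a signed sum of products $\prod_i x_{i,w(i)}$, where $w$ permutes a set of $\ell$ indices, so that $\sum_i r(w(i)-i)=0$. The coefficients for $b$ and $y$ therefore differ by an element of valuation greater than $-\ell r$. As $y$ is nilpotent and $b$ is a companion matrix, this says that
\[
v(b_{n+1-\ell,n})>-\ell r,\qquad 1\leq\ell\leq n.
\]
So the second sum in \eqref{CompanionCharacter} lies in $\cP_F$, and $W=1$ on $U_r\cap\rB_n^-$. But $U_r\cap\rB_n^-=U_{r-\varepsilon}^+\cap\rB_n^-$, because for $1\leq\ell\leq n$ an integer is at least $\ell r$ if and only if it exceeds $\ell(r-\varepsilon)$. Since $r-\varepsilon\geq\frac1N$, this contradicts the choice of $r$. Thus $r=\frac1N$.
\end{proof}

\section{Distinguishing middle supercuspidal representations}\label{SectionDistinguishing}

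In this section, $\pi=\cInd_{\bJ_f}^{\GL(n,F)}\Lambda$ and $\pi'$ satisfy the hypotheses of Theorem \ref{TheoremMain}, and $W=\cW_\Lambda$. Taking $\tau$ trivial in \eqref{Hypothesis}, we get $d(\pi')=\frac1N$ from Theorem \ref{Conductor}. By Lemma \ref{LemmaExistence}, $\pi'$ has a Howe vector of level $\frac1N$. We let $W'$ be any such vector.

\subsection{Twisting by quasi-characters and simple supercuspidal representations}\label{Twisting}

In this subsection, we turn \eqref{Hypothesis} into equalities between values of $W$ and $W'$. For $a\in F$, put
\[
g_a=\begin{pmatrix}I_N&aI_N\\&I_N\end{pmatrix}.
\]

\begin{proposition}\label{PropositionValues}
For all $z\in F^\times$ and all $a\in F$ with $v(a)=-1$, the functions $W$ and $W'$ agree at
\[
\begin{pmatrix}&I_{n-1}\\z&\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}&I_N\\zI_N&\end{pmatrix}g_a.
\]
\end{proposition}

\begin{proof}
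We treat the two cases together, letting $(m,g,\bJ,\vartheta)$ stand for $(1,I_n,F^\times,1)$ or for $(N,g_a,\bJ_a,\theta_a)$. Here $\vartheta$ is a character of $K_m$. Define a function on $\GL(m,F)$ by
\[
D(h)=(W-W')\left(\begin{pmatrix}&I_{n-m}\\h&\end{pmatrix}g\right).
\]
For $k\in K_m$, the element $g^{-1}\diag(k,I_{n-m})g$ is
\[
\begin{pmatrix}k&\\&I_{n-1}\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}k&a(k-I_N)\\&I_N\end{pmatrix}.
\]
It lies in $K_n\cap\rP_n$, and the character \eqref{CompanionCharacter} takes the value $\vartheta(k)$ on it. Hence
\begin{equation}\label{Equivariance}
D(uhk)=\psi_m(u)\vartheta(k)D(h),\qquad u\in\rN_m,\ k\in K_m.
\end{equation}

Let $\xi$ be a character of $\bJ$ extending $\vartheta$. Then $\tau=\cInd_{\bJ}^{\GL(m,F)}\xi^{-1}$ is one of the twists in \eqref{Hypothesis}. It has the Whittaker function $V=\cW_\xi^\vee$, which we read as $\xi^{-1}$ when $m=1$. Since $g\in\rP_n$, the right translates of $W$ and $W'$ by $g$ agree on $\rP_n$, by Lemma \ref{LemmaMirabolic}. They therefore have the same integral $\Psi$ against $V$. By \eqref{Hypothesis} and Theorem \ref{FunctionalEquation}, they also have the same integral $\Psi^*$.

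The support of $V$ is the disjoint union of the sets $\rN_mK_mh$, $h\in\bJ/K_m$, which have equal volumes in $\rN_m\backslash\GL(m,F)$. So, by \eqref{Equivariance}, the equality of the integrals $\Psi^*$ reads
\[
\sum_{h\in\bJ/K_m}D(h)\,\xi(h)^{-1}|\det h|^s=0,\qquad\mathrm{Re}(s)\ll0.
\]
Each coefficient of this Laurent series in $q_F^{-s}$ vanishes. The $h\in\bJ$ with $|\det h|=|z|^m$ form the set $z\cO_F^\times K_m$, so
\[
\sum_{t\in\cO_F^\times/(1+\cP_F)}D(ztI_m)\,\xi(t)^{-1}=0.
\]
As $\xi$ varies, its restriction to $\cO_F^\times$ runs over all characters of $k_F^\times$. Hence $D(zI_m)=0$.
\end{proof}

We apply this to the following subset of $E^\times$:
\[
S=\{\beta\}\cup\{\beta^N-a:a\in F,\ v(a)=-1\}.
\]

\begin{corollary}\label{CorollaryValues}
For all $\alpha\in S$, we have $W'(\alpha^{-1})=\Lambda(\alpha)^{-1}$.
\end{corollary}

\begin{proof}
Inverting the companion matrix $\beta$ gives
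\begin{equation}\label{BruhatOne}
\beta^{-1}=(I_n-de_{N,n})\begin{pmatrix}&I_{n-1}\\c^{-1}&\end{pmatrix}.
\end{equation}
In terms of scalar $N\times N$ blocks, we have $\beta^N-a=\left(\begin{smallmatrix}-a&c\\1&d-a\end{smallmatrix}\right)$, and so
\begin{equation}\label{BruhatTwo}
(\beta^N-a)^{-1}=\frac1{Q(a)}\begin{pmatrix}d-a&-c\\-1&-a\end{pmatrix}
=\begin{pmatrix}1&a-d\\&1\end{pmatrix}\begin{pmatrix}&1\\-Q(a)^{-1}&\end{pmatrix}\begin{pmatrix}1&a\\&1\end{pmatrix}.
\end{equation}
In both cases, $\alpha^{-1}$ is an element of $\rN_n$ times a matrix from Proposition \ref{PropositionValues}. Therefore $W'(\alpha^{-1})=W(\alpha^{-1})=\Lambda(\alpha)^{-1}$.
\end{proof}

The non-vanishing of these values already identifies the character of $W'$.

\begin{proposition}\label{PropositionCharacter}
The group $K_n$ acts on $W'$ by the character $\theta$.
\end{proposition}

\begin{proof}
Let $\theta'=\psi_b$ be the character of $W'$, with $b$ a companion matrix, and put $y_i=(b-\beta)_{i,n}$. For $I_n+x\in K_n$, we have $v(x_{n,i})\geq\frac{n+1-i}N$ and $v(y_i)\geq-\frac{n+1-i}N$. These bounds are not integers, and so are strict, unless $i=1$ or $i=N+1$. By \eqref{CompanionCharacter},
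\begin{equation}\label{Ratio}
(\theta'\theta^{-1})(I_n+x)=\psi_F(y_1x_{n,1}+y_{N+1}x_{n,N+1}).
\end{equation}
It thus suffices to show that $v(y_1)>-2$ and $v(y_{N+1})>-1$.

Let $\alpha\in S$, and let $u=I_n+te_{i,i+1}$ with $t\in\cO_F$, so that $u\in\rN_n\cap K_n$. By Corollary \ref{CorollaryValues}, both $W$ and $W'$ are non-zero at $\alpha^{-1}$. Evaluating them at $u\alpha^{-1}=\alpha^{-1}(\alpha u\alpha^{-1})$ gives
\[
\theta'(\alpha u\alpha^{-1})=\psi_n(u)=\theta(\alpha u\alpha^{-1}).
\]
So \eqref{Ratio} equals $1$ at $x=t\alpha e_{i,i+1}\alpha^{-1}$. The last row of this $x$ is $t\alpha_{n,i}$ times row $i+1$ of $\alpha^{-1}$.

Take $(\alpha,i)=(\beta,n-1)$, and then $(\alpha,i)=(\beta^N-a,N)$ for any $a$ of valuation $-1$. In both cases $\alpha_{n,i}=1$. Reading off the rows from \eqref{BruhatOne} and \eqref{BruhatTwo}, we obtain
\[
\psi_F\left(\frac{ty_1}c\right)=1\qquad\text{and}\qquad\psi_F\left(-\frac{t(y_1+ay_{N+1})}{Q(a)}\right)=1
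\]
for all $t\in\cO_F$. By \eqref{NoRoot}, both $y_1$ and $y_1+ay_{N+1}$ have valuation greater than $-2$. Hence also $v(y_{N+1})>-1$.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremMain}}

It remains to compare two extensions of $\theta$ to $\bJ_f$.

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
The $\theta$-eigenspace of $K_n$ in $\pi'$ is non-zero by Proposition \ref{PropositionCharacter}, and finite-dimensional by admissibility. The abelian group $E^\times$ acts on it, and so has an eigenvector there. Thus $\pi'$ contains a character $\Lambda'$ of $\bJ_f$ extending $\theta$. By Frobenius reciprocity and irreducibility,
\[
\pi'\cong\cInd_{\bJ_f}^{\GL(n,F)}\Lambda'.
\]
We may now take $W'=\cW_{\Lambda'}$ in Corollary \ref{CorollaryValues}, which gives $\Lambda'=\Lambda$ on $S$.

By \eqref{Quotient}, $\eta=\Lambda'\Lambda^{-1}$ is a character of $\beta^{\mathbb Z}\times k_E^\times$. It is trivial on $\beta$, and on $\beta^N-a$ whenever $a=0$ or $v(a)=-1$. Taking quotients of the latter elements, we get
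\[
\eta\left(\frac{\sigma-x}{\sigma-y}\right)=1\qquad\text{for all }x,y\in k_F.
\]
Every $w\in k_E\setminus k_F$ is such a quotient. Indeed, $(w-1)^{-1}=(\sigma-y)/t$ for some $y\in k_F$ and $t\in k_F^\times$, and then $w=(\sigma-y+t)/(\sigma-y)$. A group is generated by the complement of any proper subgroup, so $\eta$ is trivial on $k_E^\times$. Hence $\Lambda'=\Lambda$, and $\pi'\cong\pi$.
\end{proof}

\begin{remark}
The supercuspidality of $\pi'$ was used only to know that $\pi'$ is generic and to bound its depth. So Theorem \ref{TheoremMain} also holds for every irreducible generic representation $\pi'$ of $\GL(2N,F)$ of depth at most $\frac1N$.
\end{remark}

\end{document}
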